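# Tight Size Bounds for Lossy Kernelization of Hitting Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $d$-Hitting Set problem has a kernel with $O(k^d)$ sets, and Dell and van Melkebeek [JACM 2014] proved that the exponent cannot be lowered unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$. Their argument breaks down once a constant relative error is allowed. Fomin, Le, Lokshtanov, Saurabh, Thomassé and Zehavi [ESA 2023] showed that a loss close to $d$ permits kernelization protocols of near-linear volume. They asked whether linear size is possible with loss $1+\varepsilon$.

We answer this question in the negative, with the optimal exponent for every $d\ge3$. There is an absolute constant $c>1$ such that, for all $d\ge3$ and $\delta>0$, $d$-Hitting Set has no $c$-approximate kernel of size $O(k^{d-\delta})$ unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$. The same holds for randomized protocols with any number of rounds. For Vertex Cover we prove a weaker, superlinear bound under a slightly stronger assumption. We also improve the ratio attainable for Vertex Cover with volume $O(k^{1.5})$ from $1.721$ to $1.37$.

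## 1 Introduction

An instance of $d$-Hitting Set is a family $\mathcal F$ of subsets of a universe $U$, each with at most $d$ elements. The goal is to find a smallest subset of $U$ that meets every member of $\mathcal F$. The case $d=2$ is Vertex Cover, and larger values of $d$ capture vertex deletion to any graph class with finitely many forbidden induced subgraphs.

The exact kernelization of this problem, parameterized by the solution size $k$, is well understood. The sunflower lemma gives a kernel with $O(k^d)$ sets. Dell and van Melkebeek [7], building on Fortnow and Santhanam [15], showed that size $O(k^{d-\delta})$ would imply $\mathsf{coNP}\subseteq\mathsf{NP/poly}$. Dell and Marx [6] simplified the proof, and Fomin and Golovach [13] recently weakened the assumption to $\mathsf{NP}\ne\mathsf{coNP}$ for deterministic kernels. The number of *elements* can be much smaller. Abu-Khzam [1] obtained $O(k^{d-1})$ elements, and Sheng and Xiao [21] recently obtained $O(k\log^3k)$ with a randomized kernel.

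Lossy kernelization [18] offers a possible way around the size barrier. Fomin, Le, Lokshtanov, Saurabh, Thomassé and Zehavi [14] introduced lossy kernelization *protocols*, which may call a solver several times. The total size of the calls is the *volume*. They achieved volume $O(k^{1+\varepsilon})$ with a ratio slightly below $d$. For Vertex Cover they achieved volume $O(k^{1.5})$ with ratio $1.721$. Their third open problem asks whether ratio $1+\varepsilon$ is possible with $f(\varepsilon)\cdot k$ bits. Behind it lies a more basic question.

> **Does the $k^d$ barrier come only from insisting on exact solutions, or does it survive a constant relative error?**

There are reasons to expect the barrier to disappear. For the maximization version of $d$-SAT, a linear number of random clauses preserves the optimum up to a factor $1+\varepsilon$. In the hard instances of [6, 7], the optima of yes- and no-instances differ by a vanishing fraction. Applying the PCP theorem to those instances does not help, since it turns sets into variables and so destroys the density.

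We show that the barrier nevertheless survives in full. Our results are as follows.

- **Main Contribution: A Tight Lower Bound at Constant Loss.**

  **Theorem 1.** *There is a constant $c>1$ with the following property. Let $d\ge3$ and $\delta>0$. Unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, $d$-Hitting Set has no (randomized) $c$-approximate kernelization protocol of volume $O(k^{d-\delta})$. This holds even for the parameter $k=|U|$.*

  The constant depends on neither $d$ nor $\delta$, and the number of rounds is unrestricted. So for every small fixed $\varepsilon$, the sunflower kernel already has the best exponent among all $(1+\varepsilon)$-approximate kernels and protocols.

- **The Case of Vertex Cover.** For $d=2$ we do not reach the exponent $2$, or any fixed exponent above $1$. We prove enough to answer the question of [14].

  **Theorem 2.** *Let $c$ be as in Theorem 1. Vertex Cover has no (randomized) $c$-approximate kernelization protocol of volume $O(k^{1+1/(10\log\log k)})$, unless unsatisfiability of formulas of length $s$ has nondeterministic circuits of size $s^{O(\log\log s)}$.*

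- **Limits of the Lower Bound.** Our constant $c$ comes from the PCP theorem and is very close to $1$. Some restriction on it is necessary.

  **Theorem 3.** *$d$-Hitting Set has a randomized $2$-approximate protocol with two rounds and volume $O(|U|^{(d+1)/2})$. Vertex Cover, parameterized by the optimum, has a randomized $1.37$-approximate protocol with constantly many rounds and volume $O(\mathsf{opt}^{1.5})$.*

**Relation to Ruzsa–Szemerédi Graphs.** Fomin et al. [14] showed that Vertex Cover has good protocols if graphs cannot contain many edge-disjoint induced matchings of linear size. We argue in the opposite direction and turn such matchings into lower bounds, as Goel, Kapralov and Khanna [16] did for streaming. For graphs we use the construction of Fischer et al. [12], which has $n^{\Omega(1/\log\log n)}$ matchings. For $d\ge3$ we construct hypergraphs with $n^{d-1-\delta}$ of them.

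The use of squared Euclidean norms in such constructions goes back to Behrend [3]. It also appears in the dense graphs of Alon, Moitra and Sudakov [2], whose matchings are sublinear, and of Yoshida [23], whose matchings need not be induced. We need density, linear size and inducedness together.

**Reading Guide.** Section 2 fixes the model, Section 3 explains the ideas, and Section 4 lists the known results that we use. Section 5 constructs the hypergraphs and Section 6 gives the composition. Section 7 proves Theorems 1 and 2, and Section 8 proves Theorem 3. Section 9 lists open problems.

## 2 Lossy Kernelization: Algorithms and Protocols

We use the model of [14]. The *size* of an instance $(U,\mathcal F)$ is $|U|+|\mathcal F|$. Measuring size in bits changes it by a logarithmic factor, which does not affect our lower bounds.

**Definition 4.** An *$\alpha$-approximate kernelization protocol* is a polynomial-time algorithm that may send instances of the problem to an oracle. If the oracle always returns $\beta$-approximate solutions, the algorithm must output an $\alpha\beta$-approximate solution of its input. A randomized protocol must do so with probability at least $9/10$. Each call is a *round*, and the *volume* is an upper bound on the total size of the calls in any run.

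An $\alpha$-approximate kernel is a protocol with one round. We may assume that a protocol always outputs a hitting set, since it can fall back on $U$.

Three parameters are considered in [14]: the optimum, the fractional optimum, and a bound $k$ given in the input. In the last case, solution values are truncated at $k+1$. The first two parameters are at most $|U|$. For the third we can set $k=|U|$, and then truncation has no effect. It therefore suffices to prove lower bounds for $k=|U|$.

## 3 Overview of Our Proof Ideas

### 3.1 Selecting an Instance Robustly

A kernel lower bound encodes the OR of many formulas in one instance. Usually a solution selects a formula by leaving out a few selector elements. An approximate solution can afford to take all the selectors, and then it selects nothing.

We therefore represent each label $x$ by a *linear-size* set $A_x$, which the intended solution leaves out. Each label has its own edges $M_x$, and these are the only edges inside $A_x$. Hitting them all costs a linear number of further elements. We need almost $n^{d-1}$ labels, each carrying almost $n$ bits of input.

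### 3.2 Constructing the Hypergraph

Each vertex of an edge with label $y$ must decide on its own whether it belongs to $A_x$. They may all accept only if $x=y$. The construction of Fischer et al. gives such a test for two vertices, but the vertex names are longer than the label by a logarithmic factor. We apply their test only to a small set $R$ of coordinates.

For the other coordinates, let two vertices hold vectors $w-y$ and $w$ modulo $Q$. The first can compute $w+z$, where $z=x-y$. If adding $z$ causes no wrap-around, then
$$\|z\|^2=\|w+z\|^2-\|w\|^2-2\,w\cdot x+2\,w\cdot y .$$
For random $w$, each term on the right is concentrated. The vertices can thus insist on typical values at almost no cost. This forces $z$ to be short, and hence zero if the labels form an error-correcting code.

Wrap-around can occur only in the few coordinates where $w$ is near the ends of its range. These form the set $R$. Revealing $R$ to the first vertex would reveal information about $y$. So the second vertex performs the test on $R$ together with a *third* vertex. This is where we need $d\ge3$.

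### 3.3 From Hypergraphs to Lower Bounds

A probabilistically checkable proof of proximity forces every near-optimal solution to describe a label $x$ and a list of formulas, one of which is satisfiable. The edges $M_x$ then check that this list is the one attached to $x$ in the input. The proof of proximity never reads the dense hypergraph, so it has near-linear length.

The protocols of [14] may fail on yes-instances, so the complementary witness lemma of [7] does not apply to them directly. We prove a version that tolerates this error.

## 4 Preliminaries

We write $[N]=\{1,\dots,N\}$, and logarithms are binary. The size of a circuit includes its inputs. We use three known results.

**Proposition 5 (Spielman [22], after padding).** *There is a constant $0<\lambda<1$ such that, for all large $N$, some circuit of size $O(N)$ computes a map $\mathsf{Enc}:\{0,1\}^{\lfloor\lambda N\rfloor}\to\{0,1\}^N$ whose values on distinct inputs differ in at least $\lambda N$ positions.*

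We fix this $\lambda$ throughout.

**Proposition 6 (Short proofs of proximity; Ben-Sasson and Sudan [4], Dinur [8]; see also Mie [19]).** *For every $\gamma>0$ there is an integer $a$ such that the following holds. For every circuit of size $S$ there is a list of $S\log^{O(1)}S$ Boolean constraints on its inputs and on auxiliary variables, each involving at most $a$ variables, such that:*

1. *Every accepted input extends to an assignment that satisfies all the constraints.*
2. *If an input differs from every accepted input in more than a $\gamma$ fraction of its bits, then each of its extensions violates at least half of the constraints.*

**Proposition 7 (Goldwasser and Sipser [17]).** *There is a test that receives a circuit, integers $K,u\ge1$, random coins, and then a witness, and runs in time polynomial in $u$ and the input length. Except with probability $2^{-u}$ over the coins, some witness passes if the circuit accepts at least $K$ inputs, and no witness passes if it accepts at most $K/2$ inputs.*

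## 5 Dense Hypergraphs with Linear-Size Induced Matchings

**Definition 8.** An *$(n,t,N)$-induced system of arity $d$*, where $N\le n$, consists of:

- disjoint sets $V_1,\dots,V_d$ of size $n$, with union $V$;
- a map $\mathsf{pos}:V_1\to[N]$;
- a set $T$ of $t$ *labels*;
- for each $x\in T$, a set $A_x\subseteq V$ and a set $M_x\subseteq V_1\times\dots\times V_d$ of *edges*, all of whose vertices lie in $A_x$.

It must satisfy two conditions.

- **(I1)** If all vertices of an edge of $M_y$ lie in $A_x$, then $x=y$.
- **(I2)** Let $x\in T$, let $D\subseteq[N]$ with $|D|\ge\lambda N$, and let $B\subseteq V$ with $|B|\le\lambda n/25$. Then some edge $(v_1,\dots,v_d)\in M_x$ avoids $B$ and has $\mathsf{pos}(v_1)\in D$.

The *waste* of the system is $\max_x|(V_4\cup\dots\cup V_d)\setminus A_x|/n$, which is $0$ for $d\le3$. Its *complexity* is the least size of a circuit that reads an encoding of $x$, checks that $x\in T$, and outputs the indicator vector of $A_x$.

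By (I2), a maximal matching in $M_x$ has $\Omega(n)$ edges. By (I1), choosing one for each label gives $t$ matchings that are induced in their union.

### 5.1 Warm-Up Example: A System of Arity Two

This subsection is a modular version of the construction of Fischer et al. [12].

Let $\ell$ be a multiple of $12$. Fix a set $\Sigma_\ell\subseteq\{-1,1\}^\ell$ of $2^{\ell/6}$ vectors with pairwise inner products at most $\ell/2$. It can be chosen greedily, since a Hamming ball of radius $\ell/4$ has at most $2^{0.82\ell}$ points.

For $g\in\mathbb Z_{4\ell}^\ell$ and $\sigma\in\Sigma_\ell$, consider the residue $g\cdot\sigma\bmod4\ell$. We call $g$ *low for $\sigma$* if this residue is in $[0,\ell/4)$, and *high for $\sigma$* if it is in $[\ell,5\ell/4)$.

**Lemma 9.** *Let $\sigma,\sigma'\in\Sigma_\ell$.*

1. *Suppose that $g$ is low for $\sigma$. Then $g+\sigma'$ is high for $\sigma$ if and only if $\sigma'=\sigma$.*
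2. *A uniformly random $g$ is low for $\sigma$ with probability $1/16$, even when its first $\ell-1$ coordinates are fixed.*

*Proof.* Adding $\sigma'$ to $g$ adds $\sigma'\cdot\sigma$ to the residue. If $\sigma'=\sigma$, this number is $\ell$, which moves a low residue to a high one. Otherwise it lies in $[-\ell,\ell/2]$, so it is not congruent modulo $4\ell$ to any number in $(3\ell/4,5\ell/4)$. This proves the first item.

The last coordinate of $\sigma$ is $\pm1$. Hence the residue is uniform when the last coordinate of $g$ is uniform, which proves the second item. ∎

**Lemma 10.** *Let $n=(4\ell)^\ell$. There is an $(n,2^{\ell/6},n/(4\ell))$-induced system of arity $2$ and complexity $n\cdot\ell^{O(1)}$.*

*Proof.* Let $V_1$ and $V_2$ be copies of $\mathbb Z_{4\ell}^\ell$, and let $T=\Sigma_\ell$. Let $\mathsf{pos}(g)$ consist of the first $\ell-1$ coordinates of $g$. The set $A_x$ contains the vertices of $V_1$ that are low for $x$ and the vertices of $V_2$ that are high for $x$. Let $M_x=\{(g,g+x): g\text{ is low for }x\}$.

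Lemma 9 gives (I1). For (I2), choose $g$ uniformly. With probability at least $\lambda/16$, it is low for $x$ and $\mathsf{pos}(g)\in D$. Both $g$ and $g+x$ are uniform, so the pair meets $B$ with probability at most $|B|/n\le\lambda/25$. Thus a suitable edge exists.

Each bit of the indicator of $A_x$ needs $\ell^{O(1)}$ gates. Membership in $T$ is checked with a table of at most $n$ entries. ∎

### 5.2 Generalization to Almost Optimal Density for $d\ge3$

**Lemma 11.** *Let $d\ge3$ and $\eta>0$. There is an infinite sequence of $(n,t,N)$-induced systems of arity $d$ with $tN\ge n^{d-\eta}$, $N\ge n^{1-\eta}$, waste $o(1)$ and complexity $n^{1+o(1)}$. The values of $n$ increase, and each is at most the square of the previous one.*

*Proof.* Fix a positive integer $H$ with $d^2/(H+d)<\eta$. The sequence is indexed by large integers $L$, and all asymptotics are for $L\to\infty$. Set
$$q=L^H,\qquad Q=Lq,\qquad m=Q^8,\qquad \tau=\frac{m}{6Q},\qquad \kappa=\frac{4dm}{L}.$$
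Let $\ell$ be the least multiple of $12$ with $2^{\ell/6}\ge q^\kappa$, and fix an injection $\chi:\{0,\dots,q-1\}^\kappa\to\Sigma_\ell$. Note that $\ell\log(4\ell)=O(m\log^2L/L)=o(m)$.

We identify $\mathbb Z_Q$ with $\{0,\dots,Q-1\}$, and likewise for $\mathbb Z_L$. For an integer $z$, let
$$\langle z\rangle=(z\bmod Q)-\frac{Q-1}{2}.$$
This operation, floors and remainders act on vectors coordinatewise. For uniform $w\in\mathbb Z_Q^m$, each coordinate of $\langle w\rangle$ has mean zero. Let $\mu$ be the expectation of $\|\langle w\rangle\|^2$. We call a vector $w$ *typical* if $\big|\|\langle w\rangle\|^2-\mu\big|\le\tau$.

**Labels.** Greedily choose $C\subseteq\{0,\dots,q-1\}^m$ so that distinct words differ in more than $m/Q$ coordinates. Then $|C|\ge q^m/(2^mq^{m/Q})$. Let $T=C^{d-1}$, and write a label as $x=(x^2,\dots,x^d)$.

**Vertices.** Each $V_p$ is a copy of
$$\mathbb Z_Q^m\times(\mathbb Z_L^m)^{d-1}\times\mathbb Z_{4\ell}^\ell .$$
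We write a vertex of $V_1$ as $(a,\theta,g)$, with $\theta=(\theta^2,\dots,\theta^d)$. We set $\mathsf{pos}(a,\theta,g)=a$, so $N=Q^m$.

For $p\ge2$, we write a vertex of $V_p$ as $(b,u,g)$, with $u=(u^2,\dots,u^d)$. It determines a vector and a set of coordinates:
$$w=q\,u^p+(b\bmod q)\in\mathbb Z_Q^m,\qquad R=\{(j,r): 2\le j\le d,\ r\in[m],\ u^j_r\in\{0,L-1\}\}.$$
When $|R|\le\kappa$, let $x_R$ list the symbols $x^j_r$ for $(j,r)\in R$ in lexicographic order, padded with zeros to length $\kappa$.

**The sets $A_x$.** A vertex $(a,\theta,g)\in V_1$ belongs to $A_x$ if

- **(A1)** $a+x^p+q\theta^p$ is typical for every $p\in\{2,\dots,d\}$.

A vertex $(b,u,g)\in V_p$ with $p\ge2$ belongs to $A_x$ if both of the following hold.

- **(A2)** Its vector $w$ is typical, and $|\langle w\rangle\cdot x^p|\le\tau$.
- **(A3)** If $p=2$, then $|R|\le\kappa$ and $g$ is low for $\chi(x_R)$. If $p=3$, then $|R|\le\kappa$ and $g$ is high for $\chi(x_R)$.

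**Edges.** For a label $y$, generate a random tuple as follows.

1. Choose $a$ and $\theta$ uniformly and independently.
2. For $p\ge2$, let $b^p=(a+y^p)\bmod Q$, $\ w^p=(b^p+q\theta^p)\bmod Q$ and $u^p=\lfloor w^p/q\rfloor$. Let $R$ be the set determined by $u=(u^2,\dots,u^d)$.
3. Choose $g_p$ uniformly and independently for every $p\ne3$. Let $g_3=g_2+\chi(y_R)$ if $|R|\le\kappa$, and $g_3=g_2$ otherwise.
4. Output $v_1=(a,\theta,g_1)$ and $v_p=(b^p,u,g_p)$ for $p\ge2$.

Let $M_y$ consist of the possible outputs whose vertices all lie in $A_y$. Since $w^p\equiv b^p\pmod q$, the vector determined by $v_p$ is exactly $w^p$.

**Claim 12.** *Condition (I1) holds.*

*Proof.* Consider an edge of $M_y$ whose vertices all lie in $A_x$. The vertices $v_2$ and $v_3$ determine the same set $R$. By (A3), we have $|R|\le\kappa$, the vector $g_2$ is low for $\chi(x_R)$, and $g_2+\chi(y_R)$ is high for $\chi(x_R)$. Lemma 9 gives $x_R=y_R$.

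Fix $p\ge2$, and let $w=w^p$ and $z=x^p-y^p\in\mathbb Z^m$. If $(p,r)\in R$, then $z_r=0$. Otherwise $q\le w_r<Q-q$, while $|z_r|<q$. In both cases $0\le w_r+z_r<Q$. Therefore
$$\langle w+z\rangle=\langle w\rangle+z .$$

The vector $w+z$ is congruent to $a+x^p+q\theta^p$ modulo $Q$, so it is typical by (A1). The vertex $v_p$ lies in both $A_x$ and $A_y$. So by (A2), $w$ is typical, and both $|\langle w\rangle\cdot x^p|$ and $|\langle w\rangle\cdot y^p|$ are at most $\tau$. Hence
$$\|z\|^2=\|\langle w+z\rangle\|^2-\|\langle w\rangle\|^2-2\langle w\rangle\cdot z\le2\tau+4\tau=m/Q .$$
Thus the integer vector $z$ has at most $m/Q$ nonzero coordinates. By the choice of $C$, we get $x^p=y^p$. This holds for every $p$, so $x=y$. ◁

**Claim 13.** *For every label $y$, each vertex $v_p$ of the random tuple is uniform in $V_p$.*

*Proof.* This is immediate for $p=1$. For $p\ge2$, the map $(a,\theta)\mapsto(b^p,u)$ is a bijection. Indeed, $b^p$ determines $a$ and hence every $b^j$, and then $\theta^j=(u^j-\lfloor b^j/q\rfloor)\bmod L$. Finally, $g_p$ is uniform given $(a,\theta)$, including for $p=3$. ◁

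**Claim 14.** *For every label $x$, only an $o(1)$ fraction of $V_1$ violates (A1). For $p\ge2$, only an $o(1)$ fraction of $V_p$ violates (A2) or has $|R|>\kappa$.*

*Proof.* For a uniform vertex, every vector tested in (A1) or (A2) is uniform modulo $Q$. Each of $\|\langle w\rangle\|^2$ and $\langle w\rangle\cdot x^p$ is then a sum of $m$ independent terms of absolute value at most $Q^2$. Their means are $\mu$ and $0$. By Chebyshev's inequality, each test fails with probability at most $mQ^4/\tau^2=36/Q^2$.

The size of $R$ is binomial, with mean and variance at most $\kappa/2$. So it exceeds $\kappa$ with probability at most $2/\kappa$. ◁

Claim 14 shows that the waste is $o(1)$, because (A3) imposes nothing for $p\ge4$.

We next prove (I2). Generate a random tuple for the label $x$. By Claims 13 and 14, with probability at least $\lambda-o(1)$ we have $a\in D$ and $|R|\le\kappa$, and all the tests (A1) and (A2) succeed. This event depends only on $(a,\theta)$. Given the event, both tests in (A3) succeed with probability $1/16$, by Lemma 9.

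By Claim 13, the tuple meets $B$ with probability at most $|B|/n\le\lambda/25$. Since $(\lambda-o(1))/16>\lambda/25$ for large $L$, the required edge exists.

It remains to bound the parameters. We have
$$n=L^{(H+d+o(1))m},\qquad t\ge L^{((d-1)H-o(1))m},\qquad N=L^{(H+1)m}.$$
So $tN\ge L^{dHm}$. Since $dH/(H+d)=d-d^2/(H+d)$, the choice of $H$ gives $tN\ge n^{d-\eta}$ and $N\ge n^{1-\eta}$ for large $L$. Increasing $L$ by one multiplies $\log n$ by $1+o(1)$.

For a fixed vertex, the tests use $m^{O(1)}$ gates for arithmetic and $q^\kappa m^{O(1)}=2^{o(m)}$ gates for a table of $\chi$. This is $n^{o(1)}$ in total. Checking that each $x^p$ lies in $C$ takes a table of at most $n$ entries. Hence the complexity is $n^{1+o(1)}$. ∎

## 6 A Constant-Gap OR-Composition for $d$-Hitting Set

We first express Proposition 6 in terms of vertex covers, using the graph of Feige et al. [11].

**Lemma 15.** *For every $0<\gamma<1$ there is $0<\varepsilon<1$ such that the following holds. Let $\mathcal Z$ be a nonempty family of subsets of a set $W$, whose indicator vectors are recognized by a nondeterministic circuit of size $S$. Then there are a graph $G$ on $S\log^{O(1)}S$ vertices, positive integers $K$ and $\rho$, and disjoint sets $X_w\subseteq V(G)$ of size $\rho$ for $w\in W$, such that:*

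1. *$\rho|W|\le K$ and $\varepsilon K\le\gamma\rho|W|$, and every vertex cover of $G$ has size at least $K$.*
2. *For every $Z\in\mathcal Z$, some vertex cover of size $K$ contains $X_w$ for all $w\in Z$.*
3. *For every vertex cover $Y$ of size at most $(1+\varepsilon)K$, there is $Z\in\mathcal Z$ such that at most $\gamma|W|$ elements $w\notin Z$ have $X_w\subseteq Y$.*

*Proof.* Form a deterministic circuit of size $O(S)$ that reads a witness and $\lceil S/|W|\rceil$ copies of a vector $z\in\{0,1\}^W$. It checks that the copies agree and that the given circuit accepts $z$ with this witness. The copies make up at least half of its input.

Apply Proposition 6 with proximity $\gamma/4$, and then identify the copies of each variable $z_w$. We obtain $M$ constraints of arity at most $a=a(\gamma)$. By repeating the list, we may assume $M\ge|W|$. The indicator of every $Z\in\mathcal Z$ extends to an assignment that satisfies all the constraints. If an assignment satisfies more than half of them, then $z$ is within Hamming distance $\gamma|W|/2$ of such an indicator.

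Let $\rho=\lceil M/|W|\rceil$, so that $M\le\rho|W|\le2M$. For every $w$, add $\rho$ always-true constraints on the single variable $z_w$.

The graph $G$ has a vertex for each pair consisting of a constraint and a satisfying assignment of its variables. Two vertices are adjacent if they give some variable different values. Let $X_w$ consist of the $\rho$ vertices of the added constraints that set $z_w=0$. Define
$$K=|V(G)|-M-\rho|W|,\qquad \varepsilon=\frac{\gamma}{8(2^a+1)}.$$

The vertices of each constraint form a nonempty clique. So every vertex cover has size at least $K$, and $\rho|W|\le K\le(2^a+1)\rho|W|$. In particular, $\varepsilon K\le\gamma\rho|W|/8\le M/4$. This proves item 1.

For item 2, take a satisfying assignment that extends the indicator of $Z$. The vertices that disagree with it form the required cover.

For item 3, note that $V(G)\setminus Y$ is independent and has a vertex in all but at most $\varepsilon K$ of the cliques. Its vertices agree with one total assignment, which satisfies at least $3M/4$ of the original constraints. So the vector $z$ in this assignment is within distance $\gamma|W|/2$ of the indicator of some $Z\in\mathcal Z$.

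Now let $w\notin Z$ with $X_w\subseteq Y$. At most $\gamma|W|/2$ such elements have $z_w=1$. If $z_w=0$, then all $\rho$ added cliques of $w$ lie entirely in $Y$. This happens for at most $\varepsilon K/\rho\le\gamma|W|/8$ elements. ∎

From now on, let $\gamma=\lambda/200$, and let $\varepsilon$ be the constant given by Lemma 15. Both are absolute constants. We regard every string of length $s$ as a formula. Padding is allowed, and malformed strings count as unsatisfiable. Fix a constant $c_0$ such that satisfiability at length $s$ has nondeterministic circuits of size $O(s^{c_0})$.

**Lemma 16.** *Fix $d\ge2$, and let $s$ be large. Suppose that there is an $(n,t,N)$-induced system of arity $d$ with waste at most $\varepsilon/3$ and complexity at most $S$, where $\max\{n,s^{c_0}\}\le S\le n^2$. Suppose that $h=\lfloor\lambda N/s\rfloor\ge1$. Then there are an integer $K$ and a map from lists of $th$ formulas of length $s$ to instances $(U,\mathcal F)$ of $d$-Hitting Set such that:*

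1. *$|U|\le S\log^{O(1)}S$.*
2. *If some formula is satisfiable, then $\mathsf{opt}\le(1+\varepsilon/3)K$.*
3. *If no formula is satisfiable, then $\mathsf{opt}>(1+\varepsilon)K$.*

*The map is computable with time and advice polynomial in $n$.*

*Proof.* Call a string in $\{0,1\}^{\lfloor\lambda N\rfloor}$ a *batch*, and read its first $hs$ bits as $h$ formulas. A batch is *positive* if one of these formulas is satisfiable. Pack the input into batches $\psi_y$, one for each $y\in T$.

**The graph.** Let $W=(V_1\times\{0,1\})\cup V_2\cup V_3$, where $V_3=\emptyset$ if $d=2$. Then $n\le|W|\le4n$. For a label $x$ and a batch $\psi$, define
$$Z(x,\psi)=\{(v,i)\in V_1\times\{0,1\}: v\notin A_x\text{ or }\mathsf{Enc}(\psi)_{\mathsf{pos}(v)}=i\}\ \cup\ \big((V_2\cup V_3)\setminus A_x\big).$$
Let $\mathcal Z$ consist of the sets $Z(x,\psi)$ with $x\in T$ and $\psi$ positive. This family does not depend on the input formulas.

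A nondeterministic circuit of size $O(S)$ recognizes $\mathcal Z$. It guesses $x$, $\psi$, one formula of $\psi$ and a satisfying assignment. It checks these guesses, computes $Z(x,\psi)$, and compares the result with its input.

Apply Lemma 15 to obtain $G$, $K$, $\rho$ and the sets $X_w$. For every $v\in V_4\cup\dots\cup V_d$, create a set $X_v$ of $\rho$ new elements. We call all the sets $X_w$ and $X_v$ *clouds*. Let $U$ consist of $V(G)$ and the new elements. Since $\rho n\le K\le|V(G)|$, item 1 holds.

**The family.** Put every edge of $G$ into $\mathcal F$. Then, for each $y\in T$ and each $(v_1,\dots,v_d)\in M_y$, let $i=\mathsf{Enc}(\psi_y)_{\mathsf{pos}(v_1)}$. Add all sets that consist of one element from each of
$$X_{(v_1,i)},\ X_{v_2},\ \dots,\ X_{v_d}.$$
A subset of $U$ hits all these sets if and only if it contains one of these $d$ clouds entirely. The system, the code and $G$ can be given as advice, so the construction has the stated cost.

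**Proof of item 2.** Let $\psi_x$ be positive. Take the vertex cover that Lemma 15(2) gives for $Z(x,\psi_x)$. Add $X_v$ for all $v\in(V_4\cup\dots\cup V_d)\setminus A_x$. The resulting set has size at most $K+\rho n\varepsilon/3\le(1+\varepsilon/3)K$.

Consider an edge of $M_y$. If $y\ne x$, then by (I1) one of its vertices is outside $A_x$, and we took every cloud of that vertex. If $y=x$, then $(v_1,i)\in Z(x,\psi_x)$, so we took $X_{(v_1,i)}$. Hence the set hits all of $\mathcal F$.

**Proof of item 3.** Suppose that no $\psi_y$ is positive, and that $Y$ is a hitting set of size at most $(1+\varepsilon)K$. Then $Y\cap V(G)$ is a vertex cover. Let $Z=Z(x,\psi)$, with $\psi$ positive, be the set given for it by Lemma 15(3).

We have $\psi\ne\psi_x$. So the set $D$ of positions where $\mathsf{Enc}(\psi)$ and $\mathsf{Enc}(\psi_x)$ differ has size at least $\lambda N$.

Call a cloud *extra* if it is contained in $Y$ and is not one of the clouds $X_w$ with $w\in Z$. At most $\gamma|W|$ extra clouds lie in $G$. Since $|Y\cap V(G)|\ge K$, at most $\varepsilon K/\rho\le\gamma|W|$ extra clouds lie outside $G$. Let $B\subseteq V$ be the set of vertices that have an extra cloud. Then
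$$|B|\le2\gamma|W|\le\lambda n/25 .$$

By (I2), some edge $(v_1,\dots,v_d)\in M_x$ avoids $B$ and has $\mathsf{pos}(v_1)\in D$. Its vertices lie in $A_x$. Its bit $i=\mathsf{Enc}(\psi_x)_{\mathsf{pos}(v_1)}$ differs from $\mathsf{Enc}(\psi)_{\mathsf{pos}(v_1)}$. Thus none of its $d$ clouds is indexed by an element of $Z$. None of them is extra either, so none is contained in $Y$. Therefore $Y$ misses a set of $\mathcal F$, a contradiction. ∎

*Remark.* The sets above have size $2$ or $d$. If $d\ge3$ and size exactly $d$ is required, add $2K+1$ disjoint groups of $d-2$ new elements. Replace each pair by its unions with all the groups. A set of size at most $2K$ avoids some group, so the lemma remains true.

## 7 Lower Bounds on the Volume of Lossy Kernelization Protocols

### 7.1 Protocols with Bounded Error

Consider a randomized algorithm that queries a fixed deterministic oracle and then accepts or rejects. The *record* of a run consists of its sequence of queries and its verdict.

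The next lemma adapts the sensitivity argument of Drucker [10], in the random-subset form of Dell [5], to several rounds. Records cannot be sampled without the oracle, so we put sample records in the advice and certify their probabilities.

**Lemma 17.** *Suppose that such an algorithm decides, with error at most $1/10$, whether a list of $J$ formulas of length $s$ contains a satisfiable one. Suppose that its time and advice are at most $\Theta$, where $\Theta\ge Js$, and that it has at most $2^{J/200}$ possible records. Then unsatisfiability at length $s$ has a nondeterministic circuit of size $\Theta^{O(1)}$.*

*Proof.* Fix an unsatisfiable formula $\bot$ of length $s$. A *context* $\Gamma$ consists of a position $j\in[J]$ and an unsatisfiable formula for every other position.

For a formula $\varphi$, define a distribution $P_{\Gamma,\varphi}$ on records as follows. Put $\varphi$ in position $j$. Replace each other formula of $\Gamma$ by $\bot$ independently with probability $1/2$. Run the algorithm on the resulting list.

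Let $\Delta(\Gamma,\varphi)$ be the total variation distance between $P_{\Gamma,\varphi}$ and $P_{\Gamma,\bot}$. If $\varphi$ is satisfiable, then the verdict alone shows that $\Delta(\Gamma,\varphi)\ge0.8$ for every $\Gamma$.

**Unsatisfiable formulas.** Fix unsatisfiable $\varphi_1,\dots,\varphi_J$, and let $\Gamma_j$ be the context obtained by omitting position $j$. Let independent fair bits $\xi_1,\dots,\xi_J$ decide which formulas are replaced by $\bot$, and let $\Pi$ be the resulting record. We measure information in nats. Pinsker's inequality gives $I(\xi_j;\Pi)\ge\Delta(\Gamma_j,\varphi_j)^2/2$. Since the bits are independent,
$$\sum_{j=1}^J\frac{\Delta(\Gamma_j,\varphi_j)^2}{2}\le\sum_{j=1}^JI(\xi_j;\Pi)\le I(\xi_1,\dots,\xi_J;\Pi)\le\frac{J}{200}.$$
So the average of $\Delta(\Gamma_j,\varphi_j)$ over $j$ is at most $0.1$.

Now draw the $\varphi_j$ independently from any distribution on unsatisfiable formulas. Then $\varphi_j$ is independent of $\Gamma_j$. Hence some fixed context has expected distance at most $0.1$ against this distribution. By the minimax theorem, there is a distribution on contexts such that $\mathbb E_\Gamma\,\Delta(\Gamma,\varphi)\le0.1$ for *every* unsatisfiable $\varphi$.

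**The advice.** Draw $\Gamma$ from this distribution, and then draw a record $\pi$ from $P_{\Gamma,\bot}$. Define the *score* of $\varphi$ on $(\Gamma,\pi)$ as
$$\min\Big\{1,\frac{P_{\Gamma,\varphi}(\pi)}{P_{\Gamma,\bot}(\pi)}\Big\}.$$
Its expectation is $1-\mathbb E_\Gamma\,\Delta(\Gamma,\varphi)$. By Hoeffding's inequality and a union bound over the $2^s$ formulas, there is a list of $O(s)$ pairs $(\Gamma,\pi)$ with two properties. Every unsatisfiable formula has average score at least $0.8$ on the list. Every satisfiable formula has average score at most $0.3$.

We hard-wire these pairs, the numbers $P_{\Gamma,\bot}(\pi)$, and the oracle's answers to the queries in each $\pi$.

**The certificate.** The number $P_{\Gamma,\varphi}(\pi)$ is the fraction of inputs accepted by a circuit of size $\Theta^{O(1)}$. This circuit reads the replacement bits and the algorithm's coins. It simulates the run with the stored answers, and rejects as soon as the run departs from $\pi$.

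The certificate claims a value of $P_{\Gamma,\varphi}(\pi)$ for each pair, and supports each nonzero claim by a witness for Proposition 7. We take the error in that proposition so small that one hard-wired choice of coins works for all formulas, pairs and claims. A union bound shows that $u=\Theta^{O(1)}$ suffices.

The verifier accepts if all witnesses pass and the claimed values give average score at least $0.8$. For unsatisfiable $\varphi$, the true values are accepted. For satisfiable $\varphi$, every claim that passes is at most twice the true value. The claimed average is then at most $0.6$, and the verifier rejects. ∎

### 7.2 Proofs of Theorems 1 and 2

Let $c=1+\varepsilon/2$. Then $c(1+\varepsilon/3)\le1+\varepsilon$.

A $c$-approximate protocol decides the OR of $J=th$ formulas as follows. Run it on the instance from Lemma 16, and accept if its output has size at most $(1+\varepsilon)K$. Answer each call by renaming its elements $1,2,\dots$ and asking an oracle for the lexicographically first minimum hitting set. By Lemma 16, the error is at most $1/10$.

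If the volume is $\mathcal V$, a record can be encoded in $O(\mathcal V\log\mathcal V)$ bits. So Lemma 17 applies whenever $\mathcal V\log\mathcal V=o(J)$. It then gives nondeterministic circuits of size $n^{O(1)}$ for unsatisfiability at length $s$.

*Proof of Theorem 1.* We may assume $\delta\le1$. Apply Lemma 11 with $\eta=\delta/4$. For large $s$, take the first system with $n\ge s^{c_0+4/\delta}$. Then $n=s^{O(1)}$, and the hypotheses of Lemma 16 hold with $S=n^{1+o(1)}$. We have
$$J=\Omega(tN/s)=\Omega(n^{d-\delta/2}),\qquad \mathcal V=O(|U|^{d-\delta})\le n^{d-\delta+o(1)}.$$
Hence unsatisfiability has nondeterministic circuits of polynomial size. That is, $\mathsf{coNP}\subseteq\mathsf{NP/poly}$. ∎

*Proof of Theorem 2.* For large $s$, let $\ell$ be the least multiple of $12$ with $2^{\ell/24}\ge s$, and use the system of Lemma 10. Then $n=(4\ell)^\ell=s^{O(\log\log s)}$, and the hypotheses of Lemma 16 hold with $S=n\ell^{O(1)}$. We have
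$$J=\Omega\Big(\frac{2^{\ell/6}\,n}{\ell s}\Big)\ge n\cdot2^{(1/8-o(1))\ell}.$$
Moreover, $n\le|U|\le n\ell^{O(1)}$, so $\log|U|/\log\log|U|=(1+o(1))\ell$. The assumed volume is therefore at most $n\cdot2^{(1/10+o(1))\ell}$. Lemma 17 gives circuits of size $n^{O(1)}=s^{O(\log\log s)}$. ∎

## 8 A $1.37$-Approximate Kernelization Protocol for Vertex Cover

We use the sampling loop from the Ruzsa–Szemerédi protocol of [14]. The new step is to combine the oracle's answers by a vote. The voting rule is a $2$-intersecting family, a notion that also underlies the hardness result of Dinur and Safra [9].

**Lemma 18.** *Fix $d$ and $r$, and let $n=|U|\ge10$. With $r$ calls of size $O(n^{(d+1)/2})$ to a $\beta$-approximate oracle, one can compute, with probability at least $9/10$, sets $Y_1,\dots,Y_r$ of size at most $\beta\cdot\mathsf{opt}$ such that every member of $\mathcal F$ is missed by at most one of them.*

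*Proof.* Let $b=n^{(d+1)/2}$. Form $\mathcal F_0$ by keeping each member of $\mathcal F$ independently with probability $n/b$. Since $|\mathcal F|\le n^d$, Markov's inequality gives $|\mathcal F_0|\le20b$ except with probability $1/20$.

A subset of $U$ that contains more than $b$ members of $\mathcal F$ contains no member of $\mathcal F_0$ with probability at most $e^{-n}$. So the probability that this happens for some subset is at most $(2/e)^n\le1/20$. Assume that neither bad event occurs.

In round $j$, call the oracle on $\mathcal F_0\cup\dots\cup\mathcal F_{j-1}$. Let $Y_j$ be its answer, and let $\mathcal F_j$ consist of the members of $\mathcal F$ that $Y_j$ misses. The call is a subinstance, so $|Y_j|\le\beta\cdot\mathsf{opt}$. The set $U\setminus Y_j$ contains no member of $\mathcal F_0$, so $|\mathcal F_j|\le b$. All later answers hit $\mathcal F_j$, so no member of $\mathcal F$ is missed twice.

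The algorithm gives up if a call would have more than $(20+r)b$ sets. Thus the size bound holds in every run. ∎

*Proof of Theorem 3.* Instances with fewer than ten elements are solved directly. For the first statement, apply Lemma 18 with $r=2$ and output $Y_1\cup Y_2$.

For Vertex Cover, first apply the Nemhauser–Trotter reduction [20]. It leaves at most $2\,\mathsf{opt}$ vertices and preserves approximation ratios. Then apply Lemma 18 with $r=20000$.

For each set $I$ of six rounds, let $Y_I$ consist of the vertices that lie in $Y_j$ for at least three indices $j\in I$. Every edge is covered in at least five of these rounds, so one of its endpoints is in $Y_I$. Thus $Y_I$ is a vertex cover. We output a smallest one.

Consider a vertex that lies in a fraction $p$ of the sets $Y_1,\dots,Y_r$. If we draw six rounds independently, it lies in at least three of the chosen sets with probability $p\,f(p)$, where
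$$f(p)=20p^2-45p^3+36p^4-10p^5 .$$
We have $f'(p)=p(40-135p+144p^2-50p^3)$. On $[0,1]$, the cubic factor decreases up to a point beyond $0.8$ and then increases. It equals $0.04$ at $p=0.6$, and it is negative at $p=0.61$ and at $p=1$. So $f$ has its maximum in $[0.6,0.61]$, and this maximum is at most $f(0.6)+0.01\cdot0.04=1.3684$.

The six rounds are distinct with probability at least $1-15/r$. The fractions $p$ sum to at most $\beta\cdot\mathsf{opt}$ over all vertices. Therefore a uniformly random $I$ satisfies
$$\mathbb E\,|Y_I|\le\frac{1.3684}{1-15/r}\,\beta\cdot\mathsf{opt}\le1.37\,\beta\cdot\mathsf{opt}.$$
The smallest $Y_I$ is no larger. ∎

## 9 Conclusion

For every $d\ge3$, a small constant loss does not lower the size exponent of $d$-Hitting Set, even with randomness and interaction, unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$. The near-linear protocols of [14] therefore cannot be improved to ratio $1+\varepsilon$. This paper leaves the following questions unanswered.

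1. Does Theorem 1 hold for Vertex Cover? It would suffice to prove Lemma 11 for arity two.
2. What is the least ratio attainable with volume $O(|U|^{d-\delta})$ for some $\delta>0$? For $d\ge3$ it lies between $c$ and $2$, under the assumption of Theorem 1.
3. Can a subquadratic protocol for Vertex Cover achieve a ratio below $1.368$?

## References

1. F. N. Abu-Khzam. A kernelization algorithm for $d$-Hitting Set. *J. Comput. Syst. Sci.* 76, 2010.
2. N. Alon, A. Moitra and B. Sudakov. Nearly complete graphs decomposable into large induced matchings and their applications. *J. Eur. Math. Soc.* 15, 2013.
3. F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* 32, 1946.
4. E. Ben-Sasson and M. Sudan. Short PCPs with polylog query complexity. *SIAM J. Comput.* 38, 2008.
5. H. Dell. AND-compression of NP-complete problems: streamlined proof and minor observations. *Algorithmica* 75, 2016.
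6. H. Dell and D. Marx. Kernelization of packing problems. *SODA*, 2012.
7. H. Dell and D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM* 61, 2014.
8. I. Dinur. The PCP theorem by gap amplification. *J. ACM* 54, 2007.
9. I. Dinur and S. Safra. On the hardness of approximating minimum vertex cover. *Ann. of Math.* 162, 2005.
10. A. Drucker. New limits to classical and quantum instance compression. *SIAM J. Comput.* 44, 2015.
11. U. Feige, S. Goldwasser, L. Lovász, S. Safra and M. Szegedy. Interactive proofs and the hardness of approximating cliques. *J. ACM* 43, 1996.
12. E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld and A. Samorodnitsky. Monotonicity testing over general poset domains. *STOC*, 2002.
13. F. V. Fomin and P. A. Golovach. Kernelization lower bounds under $\mathsf{NP}\ne\mathsf{coNP}$. arXiv:2612.25558, 2026.
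14. F. V. Fomin, T.-N. Le, D. Lokshtanov, S. Saurabh, S. Thomassé and M. Zehavi. Lossy kernelization for (implicit) hitting set problems. *ESA*, 2023. arXiv:2308.05974.
15. L. Fortnow and R. Santhanam. Infeasibility of instance compression and succinct PCPs for NP. *J. Comput. Syst. Sci.* 77, 2011.
16. A. Goel, M. Kapralov and S. Khanna. On the communication and streaming complexity of maximum bipartite matching. *SODA*, 2012.
17. S. Goldwasser and M. Sipser. Private coins versus public coins in interactive proof systems. *STOC*, 1986.
18. D. Lokshtanov, F. Panolan, M. S. Ramanujan and S. Saurabh. Lossy kernelization. *STOC*, 2017.
19. T. Mie. Short PCPPs verifiable in polylogarithmic time with $O(1)$ queries. *Ann. Math. Artif. Intell.* 56, 2009.
20. G. L. Nemhauser and L. E. Trotter. Vertex packings: structural properties and algorithms. *Math. Program.* 8, 1975.
21. Z. Sheng and M. Xiao. A near-linear element-kernel for $d$-Hitting Set. arXiv:2609.06512, 2026.
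22. D. A. Spielman. Linear-time encodable and decodable error-correcting codes. *IEEE Trans. Inf. Theory* 42, 1996.
23. Y. Yoshida. Testing monotonicity of real-valued functions on DAGs. arXiv:2602.15341, 2026.
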